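# A theory of weak minimum aberration for all two-level designs with many factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the number of factors exceeds half the run size, minimum aberration has been studied mainly within special classes, such as regular or quaternary code designs. We study the leading term $A_3$ of the wordlength pattern over all two-level orthogonal arrays. A sharp lower bound, with a characterization of equality, is obtained on infinitely many intervals of the factor-to-run ratio. On some of these it shows that regular designs cannot be beaten. Elsewhere they can: we construct Hadamard matrices of order $2^k$ that yield designs with smaller $A_3$ than any regular design. The construction determines the minimum asymptotically in the highly fractionated case, where the best regular and quaternary code designs generally fail to attain it.

*AMS subject classifications.* 62K15, 05B20.

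*Key words and phrases.* Complementary design, Hadamard matrix, highly fractionated design, minimum aberration, nonregular design, orthogonal array.

## 1. Introduction

The minimum aberration (MA) criterion [4] is the standard way of choosing a regular factorial fraction. Its extension to nonregular designs [9, 16] allows any two orthogonal arrays of the same size to be compared. One would therefore like to know how good the best array is, and whether it improves on the best regular one. The survey [14] gives the background.

With $N$ runs and $q>N/2$ factors, the first quantity to be minimized is $A_3$, which measures the contamination of main effects by two-factor interactions. Chen and Hedayat [2] found its minimum over regular designs; see also [10]. Xu and Wong [15] introduced quaternary code (QC) designs, and Mukerjee and Tang [6] characterized the highly fractionated MA QC designs. These have higher resolution than their regular counterparts but the same $A_3$.

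Less is known about the class of all designs. Tang and Deng [9] extended complementary design theory to designs taken from Hadamard matrices. Butler [1] identified many MA designs with up to 96 runs, and Xu [13] established the optimality of certain designs by linear programming. To our knowledge, it has remained open whether a design with $2^k$ runs can have a smaller $A_3$ than the regular MA design.

We show that the answer is governed by the ratio $r=N/(N-q)$.

1. For every even integer $g$ and $g\le r\le g+1/4$, we obtain a sharp lower bound on $A_3$ that holds for all designs. If $N$ and $g$ are powers of 2, regular MA designs attain it. This covers, for instance, $N/2\le q\le 5N/9$.
2. For $N=2^k$, the bound is asymptotically attained for every even $g$, although $g$ need not divide $N$. Regular designs are beaten, for fixed $a\ge2$ and large $N$, whenever $2^a+2\le r\le 2^{a+1}-1$. This covers, for instance, $5N/6\le q\le 6N/7$.
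3. If $N=2^k$, $N-q\to\infty$ and $q/N\to1$, the minimum of $A_3$ is $q(2q-N)/6+o\{(N-q)^2\}$. Regular MA designs and the MA QC designs of [6] exceed this by as much as $(N-q)^2/24$.

The lower bound resembles the theorem of Lovász and Simonovits [5] on triangles in graphs just above a Turán density. The construction uses the anticommuting matrices that underlie the existence theorems of Seberry Wallis [7] and Craigen [3], together with a bordered product suggested by the twin prime difference sets of [8]. Young [17] has used related tools to obtain nearly complete partial Hadamard matrices. Here we need complete ones, of order $2^k$, whose columns imitate a structure that cannot occur exactly at that order.

We end this section with our conventions. A *design* is an $N\times q$ matrix $D$ with entries $\pm1$ whose columns are mutually orthogonal and sum to zero. Let $A_k(D)$ be the sum, over all sets of $k$ columns, of the squared mean of their entrywise product. Then $A_1=A_2=0$, and the MA criterion minimizes $A_3,A_4,\ldots$ in turn. Following [2], a design minimizing the first nonzero term has *weak minimum aberration*. Throughout, $q\ge N/2$ and
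$$f=N-q,\qquad r=N/f\ge2,\qquad \varphi(x)=(x-1)(2-x).$$
We write $I$ for an identity matrix and $J$ for an all-ones matrix. All proofs are in the Appendix.

## 2. Lower bounds valid for all designs

### 2.1. Preliminaries

The matrix $I-DD^{\mathsf T}/N$ is an orthogonal projection of rank $f$ with constant diagonal $1/r$. Hence
$$G=(NI-DD^{\mathsf T})/f$$
has entries $G_{uw}=a_u\cdot a_w$, where $a_1,\ldots,a_N$ are unit vectors in $\mathbb R^f$ satisfying
$$\sum_u(b\cdot a_u)^2=r|b|^2\qquad\text{for all } b\in\mathbb R^f. \tag{1}$$
In particular, $\sum_wG_{uw}^2=r$ for each run $u$. Define the *excess* of $D$ as
$$e(D)=1-\frac1{Nr}\sum_{u,w}G_{uw}^3=\frac1{Nr}\sum_{u,w}G_{uw}^2(1-G_{uw})\ge0. \tag{2}$$
Our first lemma is a form of the known link between wordlengths and scalar products of runs [1, 12].

**Lemma 1.** *For every design, $6A_3(D)=q(2q-N)+f^2e(D)$.*

Thus minimizing $A_3$ amounts to minimizing the excess. The next lemma records what we need from the fact that the entries of $D$ are $\pm1$.

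**Lemma 2.** *Let $X$ be a set of $k$ runs and $a_X=\sum_{u\in X}a_u$.*

(a) *If $k$ is odd, then $|a_X|^2\le r(k-1)+1$.*

(b) *If $k$ is even and $w\notin X$, then $|a_w\cdot a_X|\le(rk-|a_X|^2)/2$.*

### 2.2. The excess in terms of a complementary set

Call a Hadamard matrix *normalized* if it has a column of ones. Let $F$ consist of $f$ of its columns, including that one, and let $D$ consist of the others. Then $G=FF^{\mathsf T}/f$. With $\circ$ denoting the entrywise product, (2) gives
$$\Lambda(F):=\sum_{x,y,z\in F}\{\operatorname{mean}(x\circ y\circ z)\}^2=f^2\{1-e(D)\}, \tag{3}$$
which is equivalent to the first complementary design identity of [9]. The quantity $\Lambda$ cannot decrease when columns are added. It is unchanged when all rows are replicated equally, and it is multiplicative under Kronecker products.

Let $S_n$ be the Sylvester matrix of order $n$, whose columns form a group under $\circ$. Let $h$ be a power of 2 with $2\le h\le n$, and let $h/2\le f\le h$. The first $f$ columns of $S_n$ consist of a subgroup of order $h/2$ and $f-h/2$ members of another coset. Their $\Lambda$-value is therefore
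$$\Lambda_0(h,f):=h^2/4+3(f-h/2)^2=f^2\{1-\varphi(h/f)\}. \tag{4}$$
Chen and Hedayat [2] proved that no $f$ columns of $S_n$ including the column of ones give a larger value. So the least excess of a regular design is
$$e_{\rm reg}=\varphi(r/g_0),\quad\text{where $g_0$ is the largest power of 2 not exceeding } r. \tag{5}$$

### 2.3. Characterization of designs with minimum $A_3$

The following theorem is our first main result. It does not assume that $N$ is a power of 2 or that $D$ extends to a Hadamard matrix.

**Theorem 1.** *Let $g\ge2$ be an even integer and $g\le r\le g+1/4$.*

(a) *Every design satisfies $e(D)\ge\varphi(r/g)$. Equivalently, with $m=N/g-f$,*
$$A_3(D)\ge\frac{(g-1)(g-2)}{6g^2}N^2+\frac{g-1}{2g}Nm.$$

(b) *Equality holds if and only if the runs can be partitioned into sets $B$ of size $g$ such that:*

&emsp;(i) *distinct runs in the same set have scalar product $-f$;*

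&emsp;(ii) *the totals $Y_{Bj}=\sum_{u\in B}D_{uj}$ satisfy $\sum_BY_{Bj}Y_{Bk}Y_{Bl}=0$ for all $j,k,l$, not necessarily distinct.*

The bound is sharp for every even $g$.

**Theorem 2.** *Let $g\ge 2$ be even and $g\le r\le2g$. A design with $e(D)=\varphi(r/g)$ exists if either*

(a) *there are Hadamard matrices of orders $2g$ and $N/(2g)$, or*

(b) *$N=g2^s$, with $s$ sufficiently large in terms of $g$.*

Table 1 shows the first four cases of Theorem 1.

**Table 1.** *Sharp lower bounds, with $m=q-N(1-1/g)$*

| $g$ | Range of $q/N$ | Lower bound on $A_3$ |
|---|---|---|
| 2 | $[1/2,\ 5/9]$ | $Nm/4$ |
| 4 | $[3/4,\ 13/17]$ | $N^2/16+3Nm/8$ |
| 6 | $[5/6,\ 21/25]$ | $5N^2/54+5Nm/12$ |
| 8 | $[7/8,\ 29/33]$ | $7N^2/64+7Nm/16$ |

**Example 1.** For $N=128$ and $64\le q\le71$, the minimum of $A_3$ over all designs is $32(q-64)$, and regular designs attain it. For $N=384$ and $q=322$, take $g=6$. The minimum is $13973\frac13$, attained within the Kronecker product of Hadamard matrices of orders 12 and 32.

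A weaker bound holds for all $r$. Let $\delta(r)$ be the distance from $r$ to the nearest even integer.

**Lemma 3.** *Every design satisfies $e(D)\ge\delta(r)/(14r)$.*

## 3. Nonregular designs in $2^k$ runs

Equality in Theorem 1 requires $g$ to divide $N$. When $N=2^k$, this leaves only the values of $g$ already served by regular designs. The next theorem shows that the obstruction disappears asymptotically.

**Theorem 3.** *Let $p$ be a positive odd integer and $\varepsilon>0$. There is a normalized Hadamard matrix whose order $N_0$ is a power of 2, with a set $C$ of $\ell$ columns including the column of ones, such that*
$$2p\le N_0/\ell\le2p(1+\varepsilon),\qquad\Lambda(C)\ge(1-\varepsilon)\ell^2.$$

By (2) and (3), $\Lambda(C)$ never exceeds $\ell^2$. Let $e^*$ denote the least excess among all designs with $N$ runs and $q$ factors. Our second main result follows from Theorem 3 and Section 2.

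**Theorem 4.** *Let $N$ be a power of 2 and $g=2\lfloor r/2\rfloor$. As $f\to\infty$, uniformly in $N\ge2f$,*
$$e^*\le\min\Big\{\varphi(r/g),\ 1-\frac{r^2}{(g+2)^2}\Big\}+o(1). \tag{6}$$
*Consequently:*

(a) *if $r\le g+1/4$, then $e^*=\varphi(r/g)+o(1)$;*

(b) *for every $r$, $\ \delta(r)/(14r)\le e^*\le2\delta(r)/r+o(1)$;*

(c) *if $f/N\to0$, the minimum of $A_3$ over all designs is $q(2q-N)/6+o(f^2)$.*

Part (b) shows that, for large $f$, the excess can be made negligible exactly when $r$ is large or close to an even integer. By (5), regular designs achieve this only when the ratio of $r$ to some power of 2 is close to 1.

## 4. Comparison with regular and QC designs and concluding remarks

**Corollary 1.** *Let $N$ be a power of 2.*

(a) *If $2^a\le r\le2^a+1/4$ for some $a\ge1$, regular MA designs minimize $A_3$ among all designs.*

(b) *For each $a\ge2$ there is $\kappa_a>0$ with the following property. If $N$ is large and $2^a+2\le r\le2^{a+1}-1$, some design has $A_3$ smaller than that of every regular design by at least $\kappa_aN^2$.*

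(c) *Suppose $f\to\infty$ and $f/N\to0$, and let $h$ be the power of 2 with $h/2<f\le h$. Then the $A_3$ of a regular MA design exceeds the minimum over all designs by*
$$(h-f)(2f-h)/6+o(f^2).$$
*The same holds for MA QC designs when $N=4^n$ and $\sqrt N\le f\le2\sqrt N$.*

In (b), and in (c) when $f/h$ stays away from $1/2$ and $1$, these designs therefore do not have MA among all designs.

**Example 2.** For $N=2^k$ and $q=\lceil5N/6\rceil$, the minimum of $A_3$ is asymptotic to $5N^2/54$, against $3N^2/32$ for regular designs. For $N=4^n$ and $f\sim4\sqrt N/3$, which lies in the range treated in [6], regular MA and MA QC designs exceed the minimum by $(2/27+o(1))N$. In this case the complementary design can have asymptotically $4/3$ times as many words of length three as any regular complementary design.

Three limitations should be noted. First, our results concern $A_3$ and do not determine the later terms of the wordlength pattern. Second, the designs in Theorem 3 are explicit but very large, and we do not know the smallest $2^k$ at which regular designs are beaten. Third, the asymptotic value of $e^*$ for $g+1/4<r<g+2$ is found only up to a constant factor. In particular, it remains open whether regular designs minimize $A_3$ throughout $N/2\le q\le3N/4$.

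## Appendix: Proofs

**Proof of Lemma 1.** We have
$$\sum_{u,w}\{(DD^{\mathsf T})_{uw}\}^3=\sum_{j,k,l}\Big(\sum_uD_{uj}D_{uk}D_{ul}\Big)^2=6N^2A_3(D),$$
because terms with a repeated index vanish. The entries of $DD^{\mathsf T}$ are $q$ on the diagonal and $-fG_{uw}$ elsewhere. Hence
$$6A_3(D)=\frac{q^3+f^3}{N}-\frac{f^3}{N^2}\sum_{u,w}G_{uw}^3=q^2-qf+f^2-f^2\{1-e(D)\}.\qquad\square$$

**Proof of Lemma 2.** Put $s_j=\sum_{u\in X}D_{uj}$. Then $\sum_js_j^2=Nk-f|a_X|^2$. If $k$ is odd, each $s_j^2\ge1$, so this sum is at least $N-f$, giving (a). If $k$ is even, then $|s_j|\le s_j^2/2$. Since $\sum_js_jD_{wj}=-f\,a_w\cdot a_X$, (b) follows. $\square$

The proof of Theorem 1 uses the following inequality of Wilkins [11].

**Lemma A.1.** *If $y_1+\cdots+y_g=0$ and $\sigma=\sum y_w^2$, then $\sum y_w^3\le(g-2)\{g(g-1)\}^{-1/2}\sigma^{3/2}$.*

**Proof.** By the Cauchy–Schwarz inequality, each $y_w\le\mu:=\{\sigma(g-1)/g\}^{1/2}$. Now expand $\sum_w(y_w-\mu)\{y_w+\mu/(g-1)\}^2\le0$. $\square$

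**Proof of Theorem 1.** Put $c=r-g\in[0,1/4]$. Since $r\{1-\varphi(r/g)\}=g+c^3/g^2$, part (a) says that
$$\sum_{u,w}G_{uw}^3\le N(g+c^3/g^2). \tag{A.1}$$
For a set $B$ of $g$ runs, let $\bar a_B$ be the mean of the $a_w$, $w\in B$, and put
$$z_w=a_w-\bar a_B,\qquad\eta_B=\sum_{w\in B}|z_w|^2=g(1-|\bar a_B|^2).$$
Call $B$ a *block* if $\eta_B\le1/4$. Fix a maximal family of disjoint blocks, and let $R$ be the set of runs not covered. From now on $B$ and $B'$ range over this family. By Lemma 2(b),
$$a_u\cdot\bar a_B\le(c+\eta_B)/2\le1/4\qquad(u\notin B). \tag{A.2}$$
Averaging gives $\bar a_{B'}\cdot\bar a_B\le1/4$ for $B'\ne B$.

*Step 1: pairs within a block.* For $u,w\in B$, let $t_{uw}=1-G_{uw}=|z_u-z_w|^2/2$. As $\sum z_w=0$, we have $\sum t_{uw}=g\eta_B$ and
$$4\sum t_{uw}^2=2g\sum|z_w|^4+2\eta_B^2+4\sum(z_u\cdot z_w)^2\le(2g+6)\eta_B^2.$$
Using $(1-t)^3\le1-3t+3t^2$ for $t\ge 0$, and $\eta_B\le1/4$, we obtain
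$$\sum_{u,w\in B}G_{uw}^3\le g^2-\frac{21g-9}{8}\eta_B. \tag{A.3}$$

*Step 2: replacing blocks by their means.* Suppose $|b|\le1$ and $b\cdot\bar a_B\le1/4$. Apply Lemma A.1 to $y_w=b\cdot z_w$, for which $\sigma\le1/4$. This gives
$$\sum_{w\in B}(b\cdot a_w)^3\le g(b\cdot\bar a_B)^3+\theta\sum_{w\in B}(b\cdot z_w)^2,\qquad\theta=\frac34+\frac{g-2}{2\sqrt{g(g-1)}}. \tag{A.4}$$
For $u\in R$, use (A.4) with $b=a_u$. For $B'\neq B$, use it first on $B$ with $b=a_u$, $u\in B'$, and then on $B'$ with $b=\bar a_B$. The result is
$$\sum_{u\in B'}\sum_{w\in B}G_{uw}^3\le g^2(\bar a_B\cdot\bar a_{B'})^3+\theta\sum_{u\in B'}\sum_{w\in B}\{(a_u\cdot z_w)^2+(a_w\cdot z_u)^2\},$$
where we used $g(\bar a_B\cdot z_u)^2\le\sum_{w\in B}(a_w\cdot z_u)^2$. Each term $(a_u\cdot z_w)^2$ with $w\in B$ and $u\notin B$ arises with total coefficient $2\theta$. By (1), these terms contribute at most $2\theta r\eta_B$ for each $B$. Hence
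$$\sum_{u,w}G_{uw}^3\le\sum_B\Big(\sum_{u,w\in B}G_{uw}^3+2\theta r\eta_B\Big)+g^2\sum_{B\ne B'}(\bar a_B\cdot\bar a_{B'})^3+\sum_{u\in R}\tau_u, \tag{A.5}$$
where
$$\tau_u=\sum_{w\in R}G_{uw}^3+2g\sum_B(a_u\cdot\bar a_B)^3.$$

*Step 3: pairs of means.* Let $Y_B\in\mathbb R^q$ be the total of the runs in $B$. Then $|Y_B|^2=fg(c+\eta_B)$, and $Y_B\cdot Y_{B'}=-fg^2\,\bar a_B\cdot\bar a_{B'}$ for $B\neq B'$. Therefore
$$g^2\sum_{B\ne B'}(\bar a_B\cdot\bar a_{B'})^3=\sum_B\frac{(c+\eta_B)^3}{g}-\Psi, \tag{A.6}$$
where
$$\Psi=\frac1{f^3g^4}\sum_{B,B'}(Y_B\cdot Y_{B'})^3=\frac1{f^3g^4}\sum_{j,k,l}\Big(\sum_BY_{Bj}Y_{Bk}Y_{Bl}\Big)^2\ge0.$$
Note also that $(c+\eta_B)^3\le c^3+7\eta_B/16$.

*Step 4: uncovered runs.* We show that $\tau_u<g$ for every $u\in R$. Let $1/2\le\xi\le1$. For $x\le1$, we have $x^3\le\xi x^2+\max(x-\xi,0)$. By (A.2),
$$2g(a_u\cdot\bar a_B)^3\le\xi g(a_u\cdot\bar a_B)^2\le\xi\sum_{w\in B}G_{uw}^2.$$
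Let $x_1\ge x_2\ge\cdots$ be the numbers $G_{uw}$, $w\in R$. It follows that
$$\tau_u\le\xi r+\sum_j\max(x_j-\xi,0). \tag{A.7}$$
If fewer than $g$ of the $x_j$ exceed $1/2$, then $\xi=1/2$ gives $\tau_u\le(r+g-1)/2<g$.

Otherwise, put $s=\sum_{j\le g}(1-x_j)$. The corresponding $g$ runs have $\eta$-value at most $\sum|a_w-a_u|^2=2s$. By maximality they do not form a block, so $s>1/8$. Take $\xi=\max(1/2,x_{g+1})$, or $\xi=1/2$ if $|R|=g$. Then (A.7) gives
$$\tau_u\le g-s+\xi c\le g-s+\xi/4.$$
This is less than $g$ if $\xi=1/2$. If $\xi>1/2$, apply Lemma 2(a) to the runs corresponding to $x_1,\ldots,x_{g+1}$:
$$g-s+\xi\le\sqrt{rg+1}\le g+3/8.$$
So $s\ge\xi-3/8>\xi/4$, and again $\tau_u<g$.

*Step 5: conclusion.* By (A.3), (A.5) and (A.6),
$$\sum_{u,w}G_{uw}^3\le\sum_B\Big(g^2+\frac{c^3}{g}-\kappa\eta_B\Big)-\Psi+\sum_{u\in R}\tau_u,$$
where
$$\kappa=\frac{21g-9}8-\frac7{16g}-2\theta\Big(g+\frac14\Big).$$
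For $g=2$, $\kappa=17/32$. For $g\ge4$, the inequality $g(g-2)^2\le(g-1)(g-3/2)^2$ gives $\theta\le5/4-3/(4g)$, whence $\kappa\ge g/8-1/4-1/(16g)>0$. Together with Step 4, this proves (A.1).

Equality forces $R$ to be empty, every $\eta_B$ to vanish, and $\Psi=0$. Now $\eta_B=0$ means that $G_{uw}=1$ throughout $B$, which is (i), while $\Psi=0$ is (ii). Conversely, under (i) and (ii), identity (A.6) gives equality in (A.1). $\square$

**Proof of Lemma 3.** Fix $u$ and put $\gamma=\sum_wG_{uw}^2(1-G_{uw})$. By (2), it suffices to show that $\gamma\ge\delta(r)/14$. Since $\delta(r)\le1$, we may assume $\gamma<1/14$.

Let $X=\{w:G_{uw}>1/2\}$ and $k=|X|$. Then
$$\sum_{w\in X}(1-G_{uw})\le4\gamma,\qquad\sum_{w\notin X}G_{uw}^2\le2\gamma,$$
so that $k-8\gamma\le r\le k+2\gamma$. As $r\ge2$, we have $k\ge2$. If $k$ were odd, Lemma 2(a) would give
$$(k-4\gamma)^2\le(a_u\cdot a_X)^2\le(k+2\gamma)(k-1)+1.$$
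This implies $\gamma\ge(k-1)/(10k-2)\ge1/14$, a contradiction. Hence $k$ is even and $\delta(r)\le8\gamma$. $\square$

The constructions require four ingredients.

*Circulants.* For odd $n\ge3$, let $P$ be the cyclic shift matrix of order $n$. For $1\le d\le(n-1)/2$, put
$$U_d=P^d+P^{-d},\qquad V_d=i(P^d-P^{-d}),\qquad i=\sqrt{-1}.$$
These matrices are Hermitian and commute. The supports of the $U_d$ partition the off-diagonal positions, as do those of the $V_d$. Each $V_d$ has zero row sums. Since $\pm2d$ runs through the nonzero residues modulo $n$,
$$\sum_dU_d^2=(n-2)I+J,\qquad\sum_dV_d^2=nI-J. \tag{A.8}$$

*Translations.* For an element $\beta$ of an elementary abelian 2-group, let $\Pi_\beta$ be the permutation matrix of translation by $\beta$. These matrices are symmetric, commute, have square $I$ and add up to $J$.

*Clifford families.* By this we mean pairwise anticommuting symmetric signed permutation matrices whose order is a power of 2. Each has square $I$. A family of any size $n$ is given by
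$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(n-j)},\qquad1\le j\le n.$$

*Passage to Hadamard matrices.* Call a square matrix a *unit* if each row and each column has exactly one nonzero entry, equal to $\pm1$ or $\pm i$. Let $M$ be an $n\times n$ array of units of order $\nu/2$, a power of 2, with $MM^*=nI$. Replace every entry $x+iy$ by $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$, and then multiply on the right by $I_n\otimes S_\nu$. Denote the result by $\mathcal H(M)$. The first operation preserves products, turns $*$ into transposition, and turns units into signed permutation matrices. Thus $\mathcal H(M)$ is a Hadamard matrix of order $n\nu$. Each of its $\nu\times\nu$ cells is $S_\nu$ with its rows permuted and signed.

For odd $p\ge3$, let $(b_s,Z_s)$ run through the pairs $(0,I)$, $(0,U_d)$, $(1,I)$ and $(1,V_d)$, where $b_s\in\mathbb Z_2$ and the matrices have order $p$. With a Clifford family $\{E_s\}$, define
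$$K=\sum_sZ_s\otimes\Pi_{b_s}\otimes E_s. \tag{A.9}$$
This is a Hermitian $2p\times2p$ array of units. Its summands anticommute, so (A.8) gives $K^2=2pI$. It is a version of the signed group Hadamard matrix of order $2p$ in [3].

**Proof of Theorem 2.** (a) Put $n=N/(2g)$, so that $n\le f\le2n$. Let $x_0$ be the column of ones and $x_1$ another column of a normalized Hadamard matrix of order $2g$. Let $H$ be a normalized Hadamard matrix of order $n$. In the Kronecker product of the two matrices, let $F$ consist of $x_0\otimes H$ and $f-n$ columns of $x_1\otimes H$.

Only triples with zero or two columns of the second kind contribute to (3). Since the columns of $H$ form an orthogonal basis, Parseval's identity gives $\Lambda(F)=n^2+3(f-n)^2=\Lambda_0(N/g,f)$. Now use (3) and (4).

(b) Let $p$ be the odd part of $g$. By (a), we may assume $p\ge3$. For large $s$, take Kronecker products of the Clifford matrices in (A.9) with an identity matrix, so that $\mathcal H(K)$ has order $N=2p\nu$. Multiply its rows by signs so that the first column is all ones. Up to row order, its first $\nu$ columns are then $2p$ copies of $S_\nu$. Let $F$ be the first $f$ columns, and apply (4) with $h=N/g\le\nu$. $\square$

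We now prepare for Theorem 3. Fix odd $p\ge3$. Choose a large $j$ with $2^j\equiv1\pmod p$, and put $v=(2^j-1)/p$. Then $v$ is odd, and we assume $v\ge9$. Let $\Gamma$ be an elementary abelian 2-group of order $T\ge v^2$. Partition it into sets $\Gamma_1,\Gamma_2,\Gamma_3$ of sizes
$$T_3=\lfloor2T/(v-1)\rfloor,\qquad T_2=T-T_3(v-1)/2,\qquad T_1=T-T_2-T_3.$$
Since $0\le T_2<(v-1)/2$, we have $T_1\ge T(1-3/v)$.

Let $\Omega=(\mathbb Z_p\times\mathbb Z_v)\cup\{\infty\}$, a set of size $2^j$. A Kronecker product of matrices of orders $p$ and $v$ is regarded as a matrix on $\Omega$, with zeros in row and column $\infty$. Let $Q$ have ones in the off-diagonal positions of row and column $\infty$, and zeros elsewhere.

To each $\beta=(b,t)\in\mathbb Z_2\times\Gamma$ we attach a list of matrices on $\Omega$, called *layer* $\beta$. Below, $d$ and $d'$ take all their possible values. Every layer contains
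$$I_\Omega,\qquad Q,\qquad V_d\otimes I,\qquad I\otimes V_{d'}. \tag{A.10}$$
In addition, layer $(b,t)$ contains
$$\begin{cases}U_d\otimes V_{d'}&\text{if } b=0,\\ V_d\otimes V_{d'}&\text{if } b=1,\ t\in\Gamma_1,\\ V_d\otimes U_{d'}&\text{if } b=1,\ t\in\Gamma_2,\\ V_d\otimes(J-I)&\text{if } b=1,\ t\in\Gamma_3.\end{cases} \tag{A.11}$$

**Lemma A.2.** (a) *All these matrices are Hermitian and commute. Their nonzero entries are $\pm1$ or $\pm i$, and within each layer their supports partition $\Omega\times\Omega$.*

(b) *The sum of their squares, over all $2T$ layers, is $2T\cdot2^jI_\Omega$.*

**Proof.** (a) Only commutation with $Q$ needs comment. Each matrix other than $I_\Omega$ and $Q$ has a factor with zero row and column sums. Its product with $Q$, on either side, is therefore zero.

(b) The definition of $T_2$ gives $-T_1+T_2+(v-2)T_3=T$. Comparing diagonal and off-diagonal entries, we get, for matrices of order $v$,
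$$T_1(vI-J)+T_2\{(v-2)I+J\}+T_3(J-I)^2=T\{(v-2)I+J\}.$$
By (A.8), the squares of the matrices (A.11) thus add up to
$$T\{(p-2)I+J\}\otimes(vI-J)+T(pI-J)\otimes\{(v-2)I+J\},$$
which equals
$$2T\{(pv-p-v)I\otimes I+J\otimes I+I\otimes J-J\otimes J\}.$$
In each layer, the squares of the matrices (A.10) add up to
$$(p+v+1)I\otimes I-J\otimes I-I\otimes J+J\otimes J$$
on $\mathbb Z_p\times\mathbb Z_v$. They add up to $pv+1$ at $(\infty,\infty)$, and to zero in the rest of row and column $\infty$. Since $pv+1=2^j$, (b) follows. $\square$

**Proof of Theorem 3.** For $p=1$, take $S_2$ and let $C$ be its column of ones. Now let $p\ge3$. Index the members of all layers by $\alpha$, and let member $\alpha$ be the matrix $X_\alpha$ in layer $\beta(\alpha)$.

For $t\in\Gamma_1$, layer $(b_s,t)$ contains $Z_s\otimes V_{d'}$ for each $s$ in (A.9) and each $d'$. Call these members *principal*. Take the Clifford family $\{E_s\}$ of (A.9), and a second one $\{E'_{td'}\}$. Take a third one, consisting of $E''_0$ and one matrix $E''_\alpha$ for each nonprincipal member. Define
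$$M=\sum_\alpha X_\alpha\otimes\Pi_{\beta(\alpha)}\otimes W_\alpha,\qquad W_\alpha=\begin{cases}E_s\otimes E'_{td'}\otimes E''_0&\text{if $\alpha$ is principal},\\ I\otimes I\otimes E''_\alpha&\text{otherwise}.\end{cases}$$
By Lemma A.2(a), $M$ is a Hermitian $n\times n$ array of units, where $n=2^{j+1}T$.

Let $M_0$ be the sum of the principal terms. Apart from zero rows and columns and the order of the Kronecker factors,
$$M_0=K\otimes L\otimes E''_0,\qquad L=\sum_{t\in\Gamma_1}\sum_{d'}V_{d'}\otimes\Pi_t\otimes E'_{td'}.$$
The summands of $K$ anticommute, and so do those of $L$. Hence $M_0^2$ is the sum of the squares of the principal terms. Each nonprincipal term anticommutes with every other term of $M$, because of the last factor of $W_\alpha$. Therefore $M^2=\sum_\alpha X_\alpha^2\otimes I=nI$, by Lemma A.2(b). So $H=\mathcal H(M)$ is a Hadamard matrix of order $N_0=n\nu$, a power of 2.

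The rows and columns of $H$ not associated with $\infty$ fall into $2p$ classes, indexed by $(x,b)\in\mathbb Z_p\times\mathbb Z_2$. Each class has size $\ell=vT\nu$. Let $C$ be the column class $(0,0)$. Then
$$r_0:=N_0/\ell=2p+2/v.$$

Restrict $M_0$ to one row class and to the column class $(0,0)$. The result is the Kronecker product of one unit of $K$ with $L\otimes E''_0$. Different row classes thus give the same matrix, up to left multiplication by a unit.

Consequently, there is an $\ell\times\ell$ matrix $\Theta$, with entries $0,\pm1$, with the following property. On the columns $C$, each row class of $H$ agrees with a signed row permutation of $\Theta$ wherever the latter is nonzero. From the form of $L$, the proportion of nonzero entries in each row and each column of $\Theta$ is
$$\rho=\frac{(v-1)T_1}{vT}\ge1-\frac4v.$$

Multiply the rows of $H$ by signs so that one chosen column of $C$ is all ones. There are $\rho\ell$ rows of $\Theta$ that are nonzero in that column. Each yields a set of $2p$ rows of $H$, one from each class, that now coincide on at least $\rho\ell$ columns of $C$. These sets are disjoint.

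Put $G=CC^{\mathsf T}/\ell$. Within each set, $G_{uw}\ge2\rho-1>0$. For all other pairs, $G_{uw}^3\ge-G_{uw}^2$. As $\sum G_{uw}^2=N_0r_0=\ell r_0^2$, we get
$$\sum_{u,w}G_{uw}^3\ge2\rho\ell(2p)^2(2\rho-1)^3-\ell r_0^2.$$
By (2) and (3),
$$\Lambda(C)/\ell^2\ge2\rho(2\rho-1)^3(2p/r_0)^2-1.$$
The right-hand side tends to 1 as $v\to\infty$, which proves the theorem. $\square$

**Proof of Theorem 4.** Fix an odd $p$ and $0<\varepsilon<1/2$, and take $H$, $C$, $N_0$ and $\ell$ from Theorem 3. Let $g'=2^{a+1}p$ with $a\ge0$, put $h=N/g'$, and suppose that $h/2\le f\le2h$. We claim that, for $f\ge f_0(p,\varepsilon)$, some design satisfies
$$f^2\{1-e(D)\}\ge\Lambda_0(h,\min(f,h))-O(\varepsilon f^2), \tag{A.12}$$
with an absolute implied constant.

Put $h_1=N/(2^aN_0)=2ph/N_0$. For large $f$, this is a power of 2 with $2\le h_1\le N/N_0$. Also $(1-\varepsilon)h\le\ell h_1\le h$. Let $f_1=\min(\lfloor f/\ell\rfloor,h_1)$. Then $h_1/2\le f_1\le h_1$ and $\ell f_1\le f$. If $f\ge\ell/\varepsilon$, then $\ell f_1$ is within $2\varepsilon f$ of $\min(f,h)$.

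Let $F_1$ be the first $f_1$ columns of $S_{N/N_0}$. In $H\otimes S_{N/N_0}$, choose any set $F$ of $f$ columns containing $C\otimes F_1$. By (4) and the properties of $\Lambda$,
$$\Lambda(F)\ge\Lambda(C)\Lambda(F_1)\ge(1-\varepsilon)\Lambda_0(\ell h_1,\ell f_1).$$
As $\Lambda_0$ is a fixed quadratic form, this proves (A.12).

Suppose first that $r\le4/\varepsilon$. Apply (A.12) with $g'=g$ and with $g'=g+2$. Since $\Lambda_0(h,h)=h^2$, these choices give the two bounds in (6), up to $O(\varepsilon)$.

Suppose next that $r>4/\varepsilon$. Choose $b\ge1$ with $1/\varepsilon\le r/2^b<2/\varepsilon$, and put $g'=2^b\lfloor r/2^b\rfloor$. Then $1\le r/g'\le1+2\varepsilon$, so (A.12) gives $e^*=O(\varepsilon)$.

In both cases only finitely many $p$ occur for a given $\varepsilon$. Hence (6) holds uniformly.

Part (a) now follows from Theorem 1. The lower bound in (b) is Lemma 3. For the upper bound, note that
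$$\varphi(r/g)\le\frac{r-g}{g}\le\frac{2(r-g)}{r},\qquad1-\frac{r^2}{(g+2)^2}\le\frac{2(g+2-r)}{r}.$$
Part (c) follows from (b) and Lemma 1. $\square$

**Proof of Corollary 1.** Part (a) follows from Theorem 1 and (5).

For (b), let $g_0=2^a$ and $g=2\lfloor r/2\rfloor$. The hypothesis gives $g\ge g_0+2$, $2g_0-r\ge1$ and $r-g\le2g_0-r$. Hence
$$\varphi(r/g_0)-\varphi(r/g)=r\Big(\frac1{g_0}-\frac1g\Big)\Big(\frac{2g_0-r}{g_0}-\frac{r-g}{g}\Big)\ge r\Big(\frac1{g_0}-\frac1{g_0+2}\Big)^2.$$
Now use (5), (6) and Lemma 1.

For (c), equation (5) gives $f^2e_{\rm reg}=(h-f)(2f-h)$, and Theorem 4(c) applies.

For QC designs with $N=4^n$ and $\sqrt N\le f\le2\sqrt N$, we use the notation of [6]. Its equations (8)–(12) and Lemma 1 give
$$f^2\{1-e(D)\}=\bar m_3/N=N+F_3/N.$$
For an odd number of factors, $F_{\mathrm{odd},3}$ replaces $F_3$. Theorems 1 and 3 and Lemma 2 of [6] show that the maximum of either quantity is $3N(f-\sqrt N)^2$. So the best QC design has $f^2\{1-e(D)\}=\Lambda_0(2\sqrt N,f)$, which is the regular value. $\square$
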